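# Kostant convexity for Kac–Moody groups, inside and outside the Tits cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=KAU$ be a split real or complex Kac–Moody group. When the Cartan matrix is symmetrizable, we determine the Iwasawa projection of $aK$ for every $a\in A$. In the indecomposable case its closure is convex exactly when $\log a$ or $-\log a$ lies in the closure of the Tits cone. On that closure we determine the projection for every generalized Cartan matrix. In particular, Kostant's formula holds on the whole Tits cone without symmetrizability. For this we prove that the irreducible integrable highest weight modules of every Kac–Moody algebra are unitary.

## 1. Introduction

Let $\mathbf A=(a_{ij})_{i,j\in I}$, $I=\{1,\dots,n\}$, be a generalized Cartan matrix with Weyl group $W$. Fix a free and cofree root datum, that is, a lattice $\Lambda$ and linearly independent families $\alpha_i\in\Lambda$, $\alpha_i^\vee\in\Lambda^\vee$ with $\alpha_j(\alpha_i^\vee)=a_{ij}$. Put $\mathfrak a=\Lambda^\vee\otimes\mathbb R$ and $\mathfrak a'=\sum\mathbb R\alpha_i^\vee$. Let $C\subset\mathfrak a$ be the open fundamental chamber and $X=W\overline C$ the Tits cone. We write $\pm X$ for $X\cup-X$, and likewise $\pm\overline X$. A point of $\mathfrak a$ is *fixed* if $W$ fixes it.

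Let $G$ be the split minimal Kac–Moody group over $\mathbb K=\mathbb R$ or $\mathbb C$, with Iwasawa decomposition $G=KAU$. Write $g\in\kappa(g)e^{H(g)}U$ with $\kappa(g)\in K$ and $H(g)\in\mathfrak a$. For $h\in\mathfrak a$ we study
$$\Omega(h)=\{H(e^hk):k\in K\}.$$
Throughout, $E=h+\mathfrak a'$.

### Previous results

Kostant [Ko] proved $\Omega(h)=\operatorname{conv}(Wh)$ for semisimple Lie groups. Kac and Peterson [KP] proved the linear (Lie algebra) analogue for symmetrizable $\mathbf A$ and $h\in X$.

Zellhofer and Köhl [ZK] proved $\Omega(h)=\operatorname{conv}(Wh)$ for symmetrizable $\mathbf A$ and $h$ in an *open chamber* of $X$. In [ZK, §4.3] they ask about singular points, about other root data, and about external points $h\notin\pm X$.

Zellhofer's thesis [Z] continues that work. I have seen only part of its abstract, and it may well cover singular points. I therefore claim no novelty when $\mathbf A$ is symmetrizable and $h\in\pm X$. I know of no earlier determination of $\Omega(h)$ for non-symmetrizable $\mathbf A$ or for external $h$.

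### New results

An *$i$-move* replaces $x\in\mathfrak a$ by any point of the segment $[x,s_ix]$. A set is *saturated* if it is stable under all moves. Let $S(h)$ be the set of points reached from $h$ by finitely many moves.

**Theorem A.** *Let $\mathbf A$ be any generalized Cartan matrix.*

1. *If $h\in\pm X$, then $\Omega(h)=\operatorname{conv}(Wh)$.*
2. *If $h\in\pm\overline X$, then $\Omega(h)=S(h)$. This set lies between $\operatorname{conv}(Wh)$ and its relative interior.*
3. *Let $\mathbf A$ be affine, with null root $\delta$, canonical central element $c$ and finite Weyl group $W_0$. If $\delta(h)=0$ and $h$ is not fixed, then*
$$\Omega(h)=Wh\ \cup\ \big((\operatorname{conv}(W_0h)\setminus W_0h)+\mathbb Rc\big),$$
*and this set is not convex.*

Now let $\mathbf A$ be indecomposable, symmetrizable and of indefinite type. Take a nondegenerate invariant form with $(\alpha_i^\vee,\alpha_i^\vee)>0$. Put $q(x)=(x,x)$, and define $\beta^\sharp$ by $(\beta^\sharp,x)=\beta(x)$. Let $\mathcal Z\subset\mathfrak a'$ be the closure of the union of the rays $\mathbb R_{\ge0}\beta^\sharp$, where $\beta$ runs over the positive imaginary roots. Put $Z=\{z\in\mathcal Z:q(z)=-1\}$.

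Call $h\notin\pm\overline X$ *exceptional* if $q|_{\mathfrak a'}$ has exactly two negative squares and $E$ contains a fixed point $o$ with $q(h)\le q(o)$. In that case choose a basis $p_1,p_2$ of a negative definite plane in $\mathfrak a'$, and put
$$\omega(y,z)=(y,p_1)(z,p_2)-(y,p_2)(z,p_1).$$
Order the basis so that $\omega(h,z)>0$ for $z\in Z\cap h^\perp$; this is possible by §6.1.

**Theorem B.** *Let $\mathbf A$ be indecomposable, symmetrizable and of indefinite type, and let $h\notin\pm\overline X$. If $h$ is not exceptional, then*
$$\Omega(h)=Wh\ \cup\ \{y\in E:\ q(y)+(y,z)^2<q(h)\text{ for some }z\in Z\}.$$
*If $h$ is exceptional, the same formula holds with the additional condition $\omega(y,z)>0$ on $z$. In both cases $\overline{\Omega(h)}$ is not convex.*

For example, in symmetrizable hyperbolic type $Z$ is a full sheet of a hyperboloid [K, §5.10], and the formula becomes
$$\Omega(h)=Wh\cup\{y\in E:q(y)<q(h)\}.$$

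The problem splits over the components of $\mathbf A$ (§2), and $\pm\overline X=\mathfrak a$ in finite and affine type. So **Theorems A and B determine $\Omega(h)$ for every $h$ in the setting of [ZK]**. I do not determine $\Omega(h)$ when $\mathbf A$ is non-symmetrizable and $h\notin\pm\overline X$.

Symmetrizability is removed in Theorem A by the next theorem, whose symmetrizable case is due to Kac and Peterson ([KP], [K, Theorem 11.7]).

**Theorem C.** *For every generalized Cartan matrix and every dominant integral weight $\mu$, the contravariant Hermitian form on the irreducible module $L(\mu)$ is positive definite.*

Several ideas are borrowed. Norms of highest weight vectors are used as in [Ko, ZK]. Moves come from the theory of majorization [EP]. Critical points of $H$ were studied for Lie groups in [DKV]. Theorem C uses an infinite version of diagram folding; infinite unfoldings occur for cluster algebras in [HL]. The change of variables in Lemma 6.1 is modelled on Minty's [Mi].

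## 2. Standard facts

Write $x\le y$ if $y-x$ is a nonnegative combination of the $\alpha_i^\vee$, and $x\ll y$ if all coefficients are positive. Interiors of subsets of $E$ or $\mathfrak a'$ are taken in these spaces. Let $\Phi$ be the set of real roots and $\Lambda_+$ the set of dominant elements of $\Lambda$. The set $\Lambda_+$ generates $\Lambda$, and $x\le y$ if and only if $\mu(x)\le\mu(y)$ for all $\mu\in\Lambda_+$.

We use the following facts from [K, §§3.12, 4.3, 5.4, 5.8].

* **(T1)** $X$ is a convex cone. It consists of the points at which only finitely many positive real roots are negative. The orbit of $x\in X$ meets $\overline C$ in one point $x^+$, and $x\le x^+$.
* **(T2)** An indecomposable $\mathbf A$ has finite type if and only if some $\xi\gg0$ lies in $C$. It has indefinite type if and only if some $\xi\gg0$ lies in $-C$.
* **(T3)** The positive imaginary roots are the $W$-conjugates of the nonzero $\beta\in\sum\mathbb Z_{\ge0}\alpha_i$ that have connected support and satisfy $\beta(\alpha_i^\vee)\le0$ for all $i$.
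* **(T4)** In finite type $X=\mathfrak a$. In affine type $X$ consists of $\{\delta>0\}$ and the fixed points. In indefinite type $\overline X$ is the set where all positive imaginary roots are nonnegative.

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the Kac–Moody algebra over $\mathbb K$, with $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$. Let $\pi:\mathfrak g\to\mathfrak a$ be the real part of the $\mathfrak h$-component. Let $*$ be the conjugate-linear anti-involution that fixes $\mathfrak a$ and has $e_i^*=f_i$. It lifts to $G$, and $K=\{g:g^*g=1\}$.

Let $T$ be the torus, $B=TU$ and $M=K\cap T$. Each positive real root $\beta$ has a root vector $e_\beta$ with $[e_\beta,e_\beta^*]=\beta^\vee$, and a corresponding homomorphism $\varphi_\beta:\mathrm{SL}_2(\mathbb K)\to G$. Let $K_i$ be the image of $\mathrm{SO}(2)$ or $\mathrm{SU}(2)$ under $\varphi_{\alpha_i}$. Choose representatives $n_w\in K$ for $w\in W$. For the following facts see [T] and [M, Chapter 7].

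* **(G1)** Every element of $G$ has the form $un_wb$ with $b\in B$. Here $u$ is a product, in any prescribed order, of one element from each root group $U_\beta$ with $\beta\in\Phi_w=\Phi_+\cap w\Phi_-$. Also $B\cap B^*=T$.
* **(G2)** $U=U_{\alpha_i}U^i$, where $U^i\subset U$ is normalized by $\varphi_{\alpha_i}(\mathrm{SL}_2)$. The minimal parabolic subgroups are the sets $K_iB$. Hence $K\cap Bn_wB\subset K_{i_1}\cdots K_{i_l}M$ if $w=s_{i_1}\cdots s_{i_l}$.
* **(G3)** $G$ acts on every integrable module with weights in $\Lambda$, compatibly with $\operatorname{Ad}$. It follows that $K$ preserves any contravariant Hermitian form.

For $J\subset I$, a subscript $J$ refers to the root datum with the same lattice and index set $J$. Subgroups $\varphi_{\alpha_i}(\mathrm{SL}_2)$ from different components of $\mathbf A$ commute and are normalized by $T$. With (G2) this gives the *product formula*
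$$\Omega(h)-h=\sum_{J\text{ a component}}(\Omega_J(h)-h).$$
The same formula holds for $S(h)$ and for $\operatorname{conv}(Wh)$. Note also that $X\subset X_J$.

## 3. Unitarity

Normalize the contravariant form on $L(\mu)$ by $\langle v_\mu,v_\mu\rangle=1$, where $v_\mu$ is a highest weight vector. The form is nondegenerate, and distinct weight spaces are orthogonal.

**Lemma 3.1.** *Let $V$ be a space with a positive definite inner product and operators $\mathsf e_i$, $\mathsf f_i=\mathsf e_i^*$, $\mathsf h_i$ such that*
$$[\mathsf e_i,\mathsf f_j]=\delta_{ij}\mathsf h_i,\qquad[\mathsf h_i,\mathsf f_j]=-a_{ij}\mathsf f_j.$$
*Let $v$ be a unit vector with $\mathsf e_iv=0$ and $\mathsf h_iv=\mu(\alpha_i^\vee)v$. Then the form on $L(\mu)$ is positive definite, and $f_{i_1}\cdots f_{i_r}v_\mu\mapsto\mathsf f_{i_1}\cdots\mathsf f_{i_r}v$ is an isometric embedding that intertwines the generators.*

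*Proof.* The relations determine the action of $\mathsf e_i$ on monomials, and hence all inner products of monomials. These are therefore the same in $V$ and in $L(\mu)$. So the form on $L(\mu)$ is positive semidefinite. Being nondegenerate, it is definite. The remaining claims follow. ∎

**Proof of Theorem C.** We build a countable forest with vertices coloured by $I$. Adjacent vertices will have different colours, and *each vertex of colour $j$ will have exactly $-a_{ij}$ neighbours of colour $i$, for all $i\ne j$.*

Start with isolated vertices $o_i$, one of each colour. Repeatedly attach new leaves to supply the missing neighbours. A new leaf of colour $i$ has one neighbour of colour $j$, which is allowed because $a_{ij}\neq0$ implies $-a_{ji}\ge1$.

Let $(b_{pr})$ be the simply laced Cartan matrix of the forest. For every vertex $r$ of colour $j$ and every $i$, including $i=j$,
$$\sum_{p\text{ of colour }i}b_{pr}=a_{ij}.\tag{1}$$

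Give $o_i$ the label $\mu(\alpha_i^\vee)$, and give all other vertices the label $0$. Exhaust the forest by an increasing sequence of finite induced subgraphs containing all the $o_i$. Let $V_m$ be the irreducible highest weight module with these labels for the $m$-th subgraph. Its Cartan matrix is symmetric, so its form is positive definite by Kac–Peterson. By Lemma 3.1, $V_m\subset V_{m+1}$ isometrically. Thus $V=\bigcup V_m$ has an inner product, a highest weight vector $v$, and operators $e_p$, $f_p=e_p^*$, $h_p$ for all vertices $p$.

A monomial $f_{r_1}\cdots f_{r_l}v$ is killed by $e_p$, $f_p$ and $h_p$ unless $p$ is an $o_i$, an $r_s$, or a neighbour of an $r_s$. Indeed, for any other $p$ these operators commute with the $f_{r_s}$ and kill $v$. So the sums over all $p$ of colour $i$,
$$\mathsf e_i=\sum e_p,\qquad\mathsf f_i=\sum f_p,\qquad\mathsf h_i=\sum h_p,$$
are finite on each vector. Their commutators can be computed term by term. By (1) they satisfy the hypotheses of Lemma 3.1. ∎

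We now have, for every $\mathbf A$,
$$e^{\mu(H(g))}=\|gv_\mu\|\qquad(\mu\in\Lambda_+).\tag{2}$$
Also $H(g'g)-H(g)=H(g'\kappa(g))$. Hence
$$H(g'g)-H(g)\in\Omega(h)\qquad(g'\in Ke^hK,\ g\in G).\tag{3}$$

Imaginary root vectors cannot be exponentiated in $G$. The following curves serve instead.

**Lemma 3.2.** *For $f\in\mathfrak n_-$ there are elements $g_\varepsilon\in G$, $\varepsilon>0$, such that for each vector $v$ of each $L(\mu)$ the vectors $g_\varepsilon v$ lie in a finite-dimensional space and*
$$g_\varepsilon v=v+\varepsilon fv+\varepsilon^2Dv+o(\varepsilon^2).$$
*Here $D$ is a linear combination of products of two root components of $f$. For $b\in AU$,*
$$H(bg_\varepsilon)-H(g_\varepsilon)=H(b)+\varepsilon\,\pi(\operatorname{Ad}(b)f)+o(\varepsilon).\tag{4}$$

*Proof.* First let $f\in\mathfrak g_{-\beta}$, where $\beta$ has height $m$. By the Campbell–Hausdorff formula, each element of $U^*$ acts as $\exp\nu$, where $\nu$ is a formal sum of negative root vectors.

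The spaces $\mathbb Kf_i$ generate $\mathfrak n_-$. So their exponentials generate the nilpotent Lie group of $\mathfrak n_-$ modulo heights $>2m$. Hence some $g\in U^*$ has $\nu\equiv f$ modulo heights $>2m$. Conjugate $g$ by an element of $A$ on which every $\alpha_i$ takes the value $\varepsilon^{-1/m}$. This gives the expansion with $D=f^2/2$.

For general $f$, multiply the curves belonging to its root components. Formula (4) follows from (2) and $\operatorname{Re}\langle yv_\mu,v_\mu\rangle=\mu(\pi(y))$. ∎

## 4. Saturated sets

A saturated set is $W$-invariant. So with $x$ it contains $[x,s_\beta x]$ for every $\beta\in\Phi$. Clearly $S(h)\subset\operatorname{conv}(Wh)$ and $S(-h)=-S(h)$.

**Lemma 4.1.** *$\Omega(h)$ is saturated. In particular $S(h)\subset\Omega(h)$.*

*Proof.* Let $e^hk\in Ke^xu_iu'$ with $u_i\in U_{\alpha_i}$ and $u'\in U^i$. Write $x=x_0+r\alpha_i^\vee$ with $\alpha_i(x_0)=0$. Then $e^xu_i=e^{x_0}\varphi_{\alpha_i}(b)$, where $b$ is upper triangular with diagonal $(e^r,e^{-r})$. For $k'\in\mathrm{SO}(2)$, (G2) gives
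$$H(e^hk\varphi_{\alpha_i}(k'))=x_0+\log\big\|bk'\tbinom10\big\|\,\alpha_i^\vee .$$
The norm takes all values between the singular values $\sigma^{-1}$ and $\sigma$ of $b$. This interval contains $e^r$, hence also $e^{-r}$. ∎

**Lemma 4.2.** *If $\Sigma\subset E$ is saturated, then $\operatorname{int}\overline\Sigma\subset\Sigma$.*

*Proof.* If $t\alpha_i(x)\ge0$, then an $i$-move leads from $x+t\alpha_i^\vee$ to $x$.

Let $y\in\operatorname{int}\overline\Sigma$. Inductively we construct nonempty open sets $O_i\subset(-\varepsilon,\varepsilon)^i$ such that $y\in S(y+\sum_{j\le i}t_j\alpha_j^\vee)$ for all $t\in O_i$. Shrink $O_{i-1}$ so that $\alpha_i(y+\sum_{j<i}t_j\alpha_j^\vee)$ is everywhere $\ge0$ or everywhere $\le0$ on it. Then take its product with $(0,\varepsilon)$ or $(-\varepsilon,0)$ accordingly.

For small $\varepsilon$, the set $O_n$ parametrizes an open subset of $\overline\Sigma$. This subset meets $\Sigma$, so $y\in\Sigma$. ∎

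**Lemma 4.3.** *Let $\mathbf A$ be indecomposable and $h$ not fixed.*

1. *$S(h)$ has interior points arbitrarily close to $h$.*
2. *Let $h,y\in\overline C$. If $y\le h$, then $y\in\overline{S(h)}$. If $y\ll h$, then $y\in S(h)$.*

*Proof.* (1) A small nontrivial $i$-move at a point where $\alpha_i\ne0$ keeps the nonzero values $\alpha_j$ nonzero. It also makes $\alpha_j\neq0$ for all neighbours $j$ of $i$. So $S(h)$ contains points $h'$ arbitrarily close to $h$ with all $\alpha_i(h')\neq0$. Small moves from $h'$ in the order $1,\dots,n$ fill a box.

(2) If $h\in\overline C$, this construction gives points $h'\in S(h)\cap C$ arbitrarily close to $h$ with $h'\ll h$.

First suppose $y\in C$ and $y\ll h$. Choose $h'\ge y$. All $\alpha_i$ have a positive lower bound near the segment $[h',y]$. So a sufficiently fine staircase from $h'$ to $y$, with steps in the directions $-\alpha_i^\vee$, consists of moves. Thus $y\in S(h)$.

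If $y\in\overline C$ and $y\le h$, apply this to $(1-\varepsilon)y+\varepsilon h'$. We get $y\in\overline{S(h)}$.

Finally suppose $y\in\overline C$ and $y\ll h$. Choose $h'\gg y$. Let $J=\{j:\alpha_j(y)=0\}$, and let $\xi$ be the part of $h'-y$ supported on $J$. Then $\alpha_j(\xi)\ge\alpha_j(h'-y)>0$ for $j\in J$, so $W_J$ is finite by (T2). Every point of $E$ near $y$ is therefore $W_J$-conjugate to a dominant point near $y$, and that point is $\le h$. Hence $y\in\operatorname{int}\overline{S(h)}$, and Lemma 4.2 applies. ∎

**Proposition 4.4.** *If $h\in\pm X$, then $S(h)=\operatorname{conv}(Wh)$.*

*Proof.* We may assume $h\in\overline C$. It suffices to show that each $y\in\operatorname{conv}(Wh)\cap\overline C$ lies in $S(h)$. Let $J$ be the support of $h-y$.

Since $wh\le h$ for all $w$, every $wh$ occurring in a convex combination for $y$ has $h-wh$ supported on $J$. Such a point lies in $W_Jh$. Indeed, if $wh\ne h$, then $\alpha_i(wh)<0$ for some $i$. Then $s_iw$ is shorter than $w$ and $wh<s_iwh\le h$. So $i\in J$, and we conclude by induction on length.

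Thus $y\in\operatorname{conv}(W_Jh)$. Replace $I$ by $J$, and then by a component of $J$ using the product formula. Now $y\ll h$, so $h$ is not fixed, and Lemma 4.3 applies. ∎

In affine type we use the loop realization [K, Theorems 7.4 and 8.3]. Let $I_0$ be $I$ with the node carrying the loop variable removed, and let $W_0=W_{I_0}$. The group $W$ acts on $\ker\delta/\mathbb Rc$ through $W_0$. For each $i\in I_0$, some translation $\tau\in W$ acts on $\ker\delta$ by $x\mapsto x+\eta(x)c$, where $\eta$ is linear, $\eta(c)=0$ and $\eta(\alpha_i^\vee)\ne0$ [K, §6.5].

**Lemma 4.5.** *In the situation of Theorem A(3), put $P_0=\operatorname{conv}(W_0h)$. Then*
$$S(h)=Wh\cup\big((P_0\setminus W_0h)+\mathbb Rc\big).$$
*This set is not convex, and its closure is $P_0+\mathbb Rc$.*

*Proof.* The set $W_0h$ is the vertex set of $P_0$, and no $\alpha_i^\vee$ lies in $\mathbb Rc$. So the right side is saturated, and it contains $S(h)$.

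Conversely, let $y\in P_0\setminus W_0h$ and $r\in\mathbb R$. By Proposition 4.4 for $W_0$, moves with indices in $I_0$ lead from $h$ to $y$. Let $x$ be the first point of this sequence outside $W_0h$. It lies strictly between $h'$ and $s_ih'$ for some $h'\in W_0h$ and $i\in I_0$.

The real roots $\tau^m\alpha_i$ show that $S(h)$ contains
$$h'-\varepsilon\,\alpha_i(h')\big(\alpha_i^\vee+m\,\eta(\alpha_i^\vee)c\big)\qquad(0\le\varepsilon\le1,\ m\in\mathbb Z).$$
We can make the coefficient of $c$ equal to $r$ with $\varepsilon$ arbitrarily small. An $i$-move then leads to $x+rc$, and the remaining moves lead to $y+rc$.

The set is not convex, because it meets $h+\mathbb Rc$ in a countably infinite set. The statement about the closure is clear. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *Let $h\in\mathfrak a$, $k\in K$ and $k_t=\kappa(e^{th}k)$. There are $k_\infty\in K$, $h_1\in Wh$ and a sequence $t_m\to+\infty$ such that $k_{t_m}\to k_\infty$ on every vector of $\mathfrak g$ and of each $L(\mu)$, and*
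$$k_\infty^{-1}e^hk_\infty=e^{h_1},\qquad H(e^hk)\le h_1.$$
*Also $H(e^hk)\ge h_2$ for some $h_2\in Wh$. In particular $\Omega(h)\subset E$.*

*Proof.* All $k_t$ lie in $K\cap BkB$. By (G2) they lie in one product $K_{i_1}\cdots K_{i_l}M$ of compact groups. Choose $t_m$ so that all factors converge. This defines $k_\infty$, and the convergence on each vector takes place in a finite-dimensional space.

Let $m_\mu$ be the largest eigenvalue of $h$ occurring in $kv_\mu$. Since $k_tv_\mu=e^{th}kv_\mu/\|e^{th}kv_\mu\|$, the vector $k_\infty v_\mu$ is an eigenvector of $h$ with eigenvalue $m_\mu$.

A vector $un_wb\,v_\mu$ has a nonzero component of weight $w\mu$. This has two consequences. First, if $k_\infty\in Bn_wB$, then $m_\mu=\mu(h_1)$ for all $\mu$, where $h_1=w^{-1}h$. Second, for regular $\mu$ the stabilizer of the line $\mathbb Kv_\mu$ is $B$.

The element $g=k_\infty^{-1}e^hk_\infty$ multiplies each $v_\mu$ by $e^{\mu(h_1)}$, and $g=g^*$. So $g\in B\cap B^*=T$ and $g=e^{h_1}$. By (2), $\mu(H(e^hk))\le m_\mu=\mu(h_1)$ for all $\mu\in\Lambda_+$. Letting $t\to-\infty$ gives $h_2$ in the same way. ∎

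**Proposition 5.2.** *Let $h\in\pm\overline X$ and $P=\operatorname{conv}(Wh)$. Then $\Omega(h)\subset\overline P$, and the relative interior $\operatorname{ri}P$ lies in $S(h)$.*

*Proof.* By the product formula we may assume that $\mathbf A$ is indecomposable. If $h$ is fixed, then $e^h$ is central and there is nothing to prove. Otherwise $P$ has interior points by Lemma 4.3. By Lemma 4.2 it suffices to show that $\overline{S(h)}$ contains $P$ and $\Omega(h)$.

In Cases 1 and 2 we use only that $\Omega(h)$ is $W$-invariant and that each of its points is $\le$ a point of $Wh$. By Lemma 5.1, $-\Omega(h)$ has the same properties with respect to $-h$. So in those cases we may assume $h\in\overline X$.

*Case 1: finite type, or affine type with $\delta(h)>0$.* Here $E\subset X$, and $P=S(h)$ by Proposition 4.4. Each $x\in\Omega(h)$ has $x^+\le h^+$, so $x\in\overline{S(h)}$ by Lemma 4.3.

*Case 2: indefinite type.* Choose $\xi\gg0$ in $-C$. Then $w\xi\ge\xi$ for all $w$. Since $C$ lies in the interior of the convex cone $X$, we have $\overline X+C\subset X$.

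An interior point $z$ of $S(h)\subset\overline X$ lies in $X$, because $z=(z+\varepsilon\xi)-\varepsilon\xi$. So there are non-fixed points $z_m\in S(h)\cap X$ with $z_m\to h$. Proposition 4.4 gives $\operatorname{conv}(Wz_m)\subset S(h)$. Hence $P\subset\overline{S(h)}$.

Now let $x\in\Omega(h)$. By (T3), a positive imaginary root has the form $w\beta$ with all $\beta(\alpha_i^\vee)\le0$. We have $w^{-1}x\le w'h$ for some $w'$, so $\beta(w^{-1}x)\ge\beta(w'h)\ge0$. Thus $x\in\overline X$ by (T4).

For $\varepsilon>0$ we can therefore choose $w$ with $y=w(x-\varepsilon\xi)\in\overline C$. Then $y\ll wx\le w'h$ for some $w'$. So $y\le w'z_m\le z_m^+$ for large $m$. Lemma 4.3 gives $y\in\overline{S(z_m^+)}\subset\overline{S(h)}$. Hence $x-\varepsilon\xi\in\overline{S(h)}$, and we let $\varepsilon\to0$.

*Case 3: affine type with $\delta(h)=0$.* By Lemma 4.5 we need only show $\Omega(h)\subset P_0+\mathbb Rc$.

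The loop realization provides a finite-dimensional simple Lie algebra $\mathfrak s$ and a $*$-homomorphism $\mathfrak g\to\mathfrak s[t^{\pm1}]\rtimes\mathbb C\,t\partial_t$. It sends $x\in\mathfrak a$ to $\bar x+\delta(x)t\partial_t$, with $\bar x$ in the Cartan subalgebra of $\mathfrak s$. The nodes of $\mathfrak s$ are partitioned into sets $O_i$, $i\in I_0$. The simple roots in $O_i$ take the value $\alpha_i(x)$ at $\bar x$, and $\overline{\alpha_i^\vee}$ is a positive multiple of the sum of the simple coroots in $O_i$.

Using $W_0$, we may assume that $h$ and $x=H(e^hk)$ are both dominant for $I_0$. Let $V$ be an irreducible finite-dimensional $\mathfrak s$-module whose highest weight $\mu$ lies in the root lattice, and let $v$ be a unit highest weight vector. Then $V[t^{\pm1}]$ is a unitary integrable $\mathfrak g$-module with weights in $\Lambda$.

Write $e^hk\in Ke^xu$ with $u\in U$. Since $uv$ is $v$ plus vectors of other weights,
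$$e^{\mu(\bar x)}\le\|e^xuv\|=\|e^hkv\|\le e^{\mu(\bar h)}.$$
This holds for all such $\mu$, so $h-x\in\sum_{i\in I_0}\mathbb R_{\ge0}\alpha_i^\vee+\mathbb Rc$. Lemma 4.3 for $I_0$ now gives $x\in P_0+\mathbb Rc$. ∎

It remains to treat boundary points. We pass to a reflection subgroup, which need not be parabolic.

**Lemma 5.3.** *Let $h\in\pm\overline X$, and suppose that $\lambda\in\mathfrak a^*$ attains its maximum on $\Omega(h)$ at $x\notin Wh$. Then there are a free and cofree root datum for some generalized Cartan matrix (its objects carry a tilde), a point $\tilde h\in\pm\overline{\tilde X}$, and a linear map $\phi:\tilde{\mathfrak a}\to\mathfrak a$ such that*
$$x\in\phi(\tilde\Omega(\tilde h)),\qquad\phi(\tilde S(\tilde h))\subset S(h),\qquad\phi(\tilde{\mathfrak a}')\subset\mathfrak a'\cap\ker\lambda.$$

*Proof.* Put
$$\ell=\lambda\circ\pi,\qquad G^\ell=\{g:\ell\circ\operatorname{Ad}(g)=\ell\},\qquad\Psi=\{\beta\in\Phi:\lambda(\beta^\vee)=0\}.$$
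The group $G^\ell$ is stable under $*$. A real root space $\mathfrak g_\beta$ lies in the subalgebra $\mathfrak g^\ell=\{y:\ell([y,\mathfrak g])=0\}$ if and only if $\beta\in\Psi$. In that case $U_\beta\subset G^\ell$. For $b\in B$, the functional $\ell\circ\operatorname{Ad}(b)$ agrees with $\ell$ on $\mathfrak h+\mathfrak n_+$, and $\ell\circ\operatorname{Ad}(b^*)$ agrees with $\ell$ on $\mathfrak h+\mathfrak n_-$.

*Step 1: $x=H(e^{h_1}k')$ with $h_1\in Wh$ and $k'\in K\cap G^\ell$.*

Let $x=H(e^hk)$, and write $e^{th}k=k_tb_t$ with $b_t\in AU$. By (3), (4) and maximality, $\ell(\operatorname{Ad}(b_1)f)\le0$ for all $f\in\mathfrak n_-$. Applying this to $\pm f$ gives $b_1\in G^\ell$. Hence $k^{-1}e^{2h}k=b_1^*b_1\in G^\ell$.

This says that $\ell\circ\operatorname{Ad}(k^{-1})$ vanishes on all root spaces $\mathfrak g_\beta$ with $\beta(h)\ne0$. Consequently $b_t^*b_t=k^{-1}e^{2th}k\in G^\ell$ for all $t$. So $\ell\circ\operatorname{Ad}(b_t^*)=\ell\circ\operatorname{Ad}(b_t^{-1})$. This functional agrees with $\ell$ on both $\mathfrak h+\mathfrak n_-$ and $\mathfrak h+\mathfrak n_+$, so $b_t\in G^\ell$.

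It follows that $k^{-1}k_t=(k^{-1}e^{th}k)b_t^{-1}\in G^\ell$. By Lemma 5.1, $k'=k_\infty^{-1}k\in G^\ell$ and $e^hk=k_\infty e^{h_1}k'$.

*Step 2: $x=H(e^{h_2}g)-H(g)$ with $h_2\in Wh$ and $g\in\langle U_\beta:\beta\in\Psi\rangle$.*

Use (G1) to write $k'=u'u''n_wb$, where $u'$ involves the roots in $\Phi_w\cap\Psi$ and $u''$ those in $\Phi_w\setminus\Psi$. Then $\ell\circ\operatorname{Ad}(u''n_w)$ agrees with $\ell$ on $\mathfrak h+\mathfrak n_+$. On $\mathfrak a$ this gives $w\lambda=\lambda$, so $w\Psi=\Psi$. On $\mathfrak n_+$ it shows that $\ell\circ\operatorname{Ad}(u'')$ vanishes on $\mathfrak g_{-\beta}$ for all $\beta\in\Phi_w$.

Suppose $u''\ne1$, and take a nontrivial factor $\exp e$, $e\in\mathfrak g_\beta$, with $\beta$ of least height. Then $\ell(\operatorname{Ad}(u'')e^*)=\lambda([e,e^*])\ne0$, a contradiction. So $k'=n_wgb$ with $g=n_w^{-1}u'n_w$. Since $H(k')=0$, the claim follows with $h_2=w^{-1}h_1$.

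*Step 3: simple roots for $\Psi$.*

The reflections in $W'=\langle s_\beta:\beta\in\Psi\rangle$ fix $\lambda$, so they are exactly the $s_\beta$ with $\beta\in\Psi$. Let $\Pi$ be the set of $\beta\in\Psi_+$ such that $s_\beta$ makes no other root of $\Psi_+$ negative. By the theorem of Deodhar [De] and Dyer [Dy], the $s_\beta$ with $\beta\in\Pi$ generate $W'$, and $\Psi=W'\Pi$. Hence $g$ lies in the group generated by finitely many subgroups $\varphi_{\beta_j}(\mathrm{SL}_2)$, $j\in J$, with distinct $\beta_j\in\Pi$. Here $J\neq\emptyset$ because $x\notin Wh$.

We claim that $[e_\beta,e_\gamma^*]=0$ for distinct $\beta,\gamma\in\Pi$. Otherwise $\beta-\gamma$ is a root, and by symmetry we may assume it is positive. Its image $-\beta-s_\beta\gamma$ under $s_\beta$ is negative, so it is real. It lies in $\Psi$ because $\mathfrak g^\ell$ is a subalgebra. This contradicts $\beta\in\Pi$.

By $\mathfrak{sl}_2$-theory, $\beta(\gamma^\vee)\le0$, with equality if and only if $[e_\gamma,e_\beta]=0$. So the numbers $\beta_{j'}(\beta_j^\vee)$ form a generalized Cartan matrix.

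*Step 4: the new root datum.*

Let $\epsilon_j$ be the standard basis of $\mathbb Z^J$. Define a free and cofree datum by
$$\tilde\Lambda^\vee=\Lambda^\vee\oplus\mathbb Z^J\oplus\mathbb Z^J,\qquad\tilde\alpha_j^\vee=(\beta_j^\vee,\epsilon_j,0),\qquad\tilde\alpha_j(y,y',y'')=\beta_j(y)+y''_j.$$
Let $\phi$ be the first projection, and put $\tilde h=(h_2,0,0)$. On the subspace $y''=0$, the map $\phi$ intertwines $\tilde s_j$ with $s_{\beta_j}$. This gives $\phi(\tilde S(\tilde h))\subset S(h)$. The inclusion for $\phi(\tilde{\mathfrak a}')$ is clear.

The map $\tilde\alpha_j\mapsto\beta_j$ sends positive real roots to positive real roots, with finite fibres. By (T1), $(X,0,0)\subset\tilde X$. So $\tilde h\in\pm\overline{\tilde X}$.

For $\mu\in\Lambda_+$, Lemma 3.1 gives an isometric embedding $\tilde L(\mu\circ\phi)\to L(\mu)$. It intertwines the $j$-th copies of $\mathrm{SL}_2$, and it intertwines $\tilde h$ with $h_2$. Let $\tilde g\in\tilde G$ be given by the same word as $g$. By (2) and (3),
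$$x=\phi\big(\tilde H(e^{\tilde h}\tilde g)-\tilde H(\tilde g)\big)\in\phi(\tilde\Omega(\tilde h)).\qquad∎$$

**Proof of Theorem A.** We prove the following statement for all groups at once, by induction on $\dim p(\mathfrak a')$:

> If $h\in\pm\overline X$ and $p$ is a linear map defined on $\mathfrak a$, then $p(\Omega(h))\subset p(S(h))$.

Let $x\in\Omega(h)\setminus Wh$ and $P=\operatorname{conv}(Wh)$. By Proposition 5.2, $p(x)\in\overline{p(P)}$ and
$$\operatorname{ri}p(P)=p(\operatorname{ri}P)\subset p(S(h)).$$
So we are done if $p(x)\in\operatorname{ri}p(P)$. This includes the case $\dim p(\mathfrak a')=0$.

Otherwise, some linear functional $\lambda_0$ is nonconstant on $p(P)$ and attains its maximum on $\overline{p(P)}$ at $p(x)$. Apply Lemma 5.3 to $\lambda=\lambda_0\circ p$. The space $p\phi(\tilde{\mathfrak a}')$ lies in $p(\mathfrak a')\cap\ker\lambda_0$, so it has smaller dimension than $p(\mathfrak a')$. By induction,
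$$p(x)\in p\phi(\tilde S(\tilde h))\subset p(S(h)).$$

Taking $p=\mathrm{id}$ and using Lemma 4.1 gives $\Omega(h)=S(h)$. Propositions 4.4 and 5.2 and Lemma 4.5 give the remaining assertions. ∎

**Remark.** Part (1) also holds for root data that are not free or cofree, with $X$ the union of the $W$-translates of $\{x:\alpha_i(x)\ge0\text{ for all }i\}$. To see this, apply the construction of Step 4 to the simple roots themselves. The sublattice $y''=0$ is a root datum whose group maps to both $G$ and $\tilde G$, compatibly with $K_i$, $A$ and $U$. By (G2), $\Omega(h)=\phi(\tilde\Omega(h,0,0))=\operatorname{conv}(Wh)$.

## 6. Proof of Theorem B

Assume the hypotheses of Theorem B. We use the invariant form on $\mathfrak g$. By [K, Theorems 2.2 and 11.7], $\|y\|^2=(y,y^*)$ is positive definite on $\mathfrak n_\pm$, and $[e,e^*]=\|e\|^2\beta^\sharp$ for $e\in\mathfrak g_\beta$.

### 6.1. The imaginary cone

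Let $\mathcal K=\{z\ge0\}\cap(-\overline C)$. By (T2), it has an interior point $\xi\in-C$. By (T3), $\mathcal Z$ is the closure of
$$W\mathcal K=\{z\in-X:wz\ge0\text{ for all }w\}.$$
So $\mathcal Z$ is a $W$-invariant convex cone in $-\overline X$ with nonempty interior. By (T4), $\overline X=\{x:(x,\mathcal Z)\ge0\}$. In particular $(z,z')\le0$ for $z,z'\in\mathcal Z$.

If $(x,\cdot)$ does not change sign on $\mathcal Z$ and vanishes at an interior point, then $x\perp\mathfrak a'$, that is, $x$ is fixed. Hence an interior point $z$ satisfies $(\xi,z)<0$. It is therefore not fixed, and so $q(z)<0$.

The set $Z^\circ=Z\cap\operatorname{int}\mathcal Z$ is thus path connected and dense in $Z$. Moreover,
$$Y:=E\setminus\pm\overline X=\{x\in E:\ x\text{ is not fixed and }x\perp z\text{ for some }z\in Z^\circ\}.\tag{5}$$
Fix $z_0\in Z^\circ$ orthogonal to $h$.

In the exceptional case $q(x)=q(o)+q(x-o)$ on $E$, and we claim that
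$$\omega(x,z)\ne0\quad\text{if }z\in Z,\ \ x\in E\cap z^\perp\text{ is not fixed, and }q(x)\le q(o).\tag{6}$$
Otherwise some nontrivial combination $v=a(x-o)+bz$ is orthogonal to $p_1$ and $p_2$. On the orthogonal complement of these vectors in $\mathfrak a'$, the form is positive semidefinite and its null vectors are fixed. But $q(v)=a^2q(x-o)-b^2\le0$. So $b=0$ and $x$ is fixed, a contradiction.

Since $Z\cap h^\perp$ is connected, (6) justifies the sign convention for $\omega$ in §1.

### 6.2. A contraction inequality

Let $L(\mu)_{\le N}$ be the sum of the weight spaces of depth at most $N$. It is finite-dimensional and $B$-stable.

**Lemma 6.1.** *Let $k\in K$ and $\rho(x)=H(e^xk)$.*

1. *$q(\rho(x)-\rho(x'))\le q(x-x')$ for all $x,x'\in\mathfrak a$.*
2. *If $q(\rho(h))=q(h)$, then $\rho(h)\in Wh$.*
3. *Write $e^hk\in Kb$ with $b\in AU$. The norm of $b$ on $L(\mu)_{\le N}$ is at most $\exp\big(C_{\mu,N}(|h|+|\rho(h)|)\big)$, where $|\cdot|$ is a Euclidean norm on $\mathfrak a$ and $C_{\mu,N}$ does not depend on $k$.*

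*Proof.* By (2), $\rho$ is smooth, and $\rho(0)=0$. Differentiating (2) gives $d\rho_x(v)=\pi(y)$, where $y=\operatorname{Ad}(\kappa(e^xk)^{-1})v$. Since $y=y^*$, we have $y=\pi(y)+y_++y_+^*$ with $y_+\in\mathfrak n_+$. Invariance of the form gives
$$q(v)=q(d\rho_x v)+2\|y_+\|^2.\tag{7}$$

Split $\mathfrak a=\mathfrak a_+\oplus\mathfrak a_-$ and choose the Euclidean norm so that the summands are orthogonal and $q(x)=|x_+|^2-|x_-|^2$. Put
$$\sigma_1(x)=x_++\rho(x)_-,\qquad\sigma_2(x)=\rho(x)_++x_-.$$
Then
$$|d\sigma_1v|^2-|d\sigma_2v|^2=q(v)-q(d\rho\,v)\ge0,\qquad|d\sigma_1v|^2+|d\sigma_2v|^2=|v|^2+|d\rho\,v|^2.$$
Hence $2|d\sigma_1v|^2\ge|v|^2+|d\rho\,v|^2$. So $d\sigma_1$ has a uniformly bounded inverse, and $\sigma_1$ is a diffeomorphism of $\mathfrak a$ by Hadamard's global inverse function theorem. The map $\sigma_2\sigma_1^{-1}$ is $1$-Lipschitz. This proves (1), because
$$q(x-x')-q(\rho(x)-\rho(x'))=|\sigma_1(x)-\sigma_1(x')|^2-|\sigma_2(x)-\sigma_2(x')|^2.$$

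Consider the path $p(t)=\sigma_1^{-1}(t\sigma_1(h))$, $0\le t\le1$, from $0$ to $h$. The path $\sigma_2(p(t))$ has speed at most $|\sigma_1(h)|$.

For (2), we have $|\sigma_2(h)|=|\sigma_1(h)|$, which forces $\sigma_2(p(t))=t\sigma_2(h)$. So $p(t)=th$ and $\rho(th)=t\rho(h)$. By (7) at $x=0$, we get $\operatorname{Ad}(k^{-1})h=\rho(h)$. Write $k=un_wb'$ as in (G1). Comparing $\mathfrak h$-components in $\operatorname{Ad}(u^{-1})h=\operatorname{Ad}(n_wb')\rho(h)$ gives $h=w\rho(h)$.

For (3), write $e^{p(t)}k=k_tb_t$ and $y(t)=\operatorname{Ad}(k_t^{-1})\dot p(t)$. We have
$$|\dot p|^2+|\pi(y)|^2\le2|\sigma_1(h)|^2\le2(|h|^2+|\rho(h)|^2).$$
By (7), $\|y_+\|^2$ obeys the same bound. For $v\in L(\mu)_{\le N}$,
$$\frac d{dt}\|b_tv\|^2=\frac d{dt}\|e^{p(t)}kv\|^2=2\langle y\,b_tv,b_tv\rangle\le2C_{\mu,N}(|h|+|\rho(h)|)\,\|b_tv\|^2,$$
because $b_tv\in L(\mu)_{\le N}$. Integrating from $b_0=1$ proves (3). ∎

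### 6.3. The upper bound

Let $\mathcal U$ be the set in braces in Theorem B, including the condition on $\omega$ in the exceptional case. It is open in $E$. We show that $\Omega(h)\subset Wh\cup\mathcal U$.

Let $y=H(e^hk)$. By (G2) we may assume that $k$ is a product of elements of the connected groups $K_i$. Deforming the factors gives a path $k_s$, $0\le s\le1$, from $1$ to $k$. Put $\rho_s(x)=H(e^xk_s)$ and
$$\zeta(s,t)=\rho_s(tz_0)/t,\qquad x(s,t)=\rho_s(h)-t\,\zeta(s,t).$$

By (2), $\zeta$ extends continuously to $t=0$. It is bounded, because for each $\mu$ the vectors $k_sv_\mu$ involve only finitely many weights. For $t\ne0$, Theorem A gives $\zeta\in\operatorname{conv}(Wz_0)$. Together with Lemma 6.1 and continuity, this gives for all $(s,t)$
$$\zeta\in\mathcal Z,\qquad q(\zeta)\le-1,\qquad q(x)\le q(h-tz_0)=q(h)-t^2.$$
By Lemma 6.1(2),
$$\text{either }q(x)<q(h),\quad\text{or }t=0\text{ and }x=\rho_s(h)\in Wh.\tag{8}$$

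The function $(x,\zeta)=(\rho_s(h),\zeta)-t\,q(\zeta)$ has the sign of $t$ for large $|t|$, uniformly in $s$. We use a standard fact of plane topology: a continuous function on a rectangle that has opposite signs on two opposite sides has a connected set of zeros meeting the other two sides. So there is a connected set $\Gamma$ of zeros of $(x,\zeta)$ meeting both $s=0$ and $s=1$. At $s=0$ the function equals $t$, so $\Gamma$ contains $(0,0)$. There $x=h$ and $\zeta=z_0$.

Take a point of $\Gamma$ with $s=1$, and put $z=\zeta/\sqrt{-q(\zeta)}\in Z$. Then $y\in x+\mathbb Rz$ and $x\perp z$, so
$$q(y)+(y,z)^2=q(x).$$
By (8), this is less than $q(h)$ unless $y\in Wh$.

In the exceptional case, all fixed points of $E$ have $q=q(o)\ge q(h)$. So (8) shows that $x(s,t)$ is never fixed. By (6), $\omega(x,\zeta)$ does not vanish on $\Gamma$, and hence it is positive there. Thus $\omega(y,z)=\omega(x,z)>0$. In all cases $y\in Wh\cup\mathcal U$.

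### 6.4. Normals

Put $F=\overline{\Omega(h)}$. A linear functional $\lambda$ on $\mathfrak a'$ is a *normal* at $x_0\in F$ if there is a constant $C_0$ such that $\lambda(x-x_0)\le C_0|x-x_0|^2$ for all $x\in F$.

**Lemma 6.2.** *If $\lambda$ is a normal at $x_0$, then $\lambda(\beta^\sharp)\,\beta(x_0)\ge0$ for every positive root $\beta$, real or imaginary.*

*Proof.* Choose $b_m\in AU\cap Ke^hK$ with $H(b_m)\to x_0$. On the modules $L(\mu)$, write $b_m=e^{H(b_m)}\exp\nu_m$ with $\nu_m\in\hat{\mathfrak n}_+=\prod_{\beta>0}\mathfrak g_\beta$.

By Lemma 6.1(3), the $\nu_m$ are bounded on each $L(\mu)_{\le N}$. For $f\in\mathfrak g_{-\beta}$ we have $\langle\nu_mfv_\mu,v_\mu\rangle=(\nu_{m,\beta},f)\,\mu(\beta^\sharp)$. Taking $\mu$ regular shows that each root component $\nu_{m,\beta}$ is bounded. After passing to a subsequence, $\nu_m\to\nu$ componentwise.

The formal element $b=e^{x_0}\exp\nu$ acts on each $L(\mu)$ and on $\mathfrak n_-\oplus\mathfrak h\oplus\hat{\mathfrak n}_+$. By (2) and (3), each $g\in G$ gives a point $x(g)=\lim\,(H(b_mg)-H(g))$ of $F$ with
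$$\mu(x(g))=\log\big(\|bgv_\mu\|/\|gv_\mu\|\big).$$
We insert the curves $g_\varepsilon$ of Lemma 3.2. Put $\deg\beta=\lambda(\beta^\sharp)$.

*First order.* Formula (4), applied to $\pm f$, gives $\lambda(\pi(\operatorname{Ad}(b)f))=0$ for all $f\in\mathfrak n_-$. We claim that $\nu_\beta=0$ whenever $\deg\beta\ne0$. Otherwise take a counterexample $\beta$ of least height, and let $f=\nu_\beta^*$. Any decomposition of $\beta$ into two or more positive roots contains a lower root of nonzero degree. So $\pi(\operatorname{Ad}(b)f)=\|\nu_\beta\|^2\beta^\sharp$, a contradiction. Thus $b$ preserves the grading by degree.

*Second order.* Let $d\ne0$, and let $\mathfrak m$ be the sum of the spaces $\mathfrak g_{-\gamma}$ with $\gamma>0$ and $\deg\gamma=d$. For $f\in\mathfrak m$, the element $\operatorname{Ad}(b)f$ has no $\mathfrak h$-component. Let $Rf\in\mathfrak m$ be its $\mathfrak n_-$-component. The operator $R$ is invertible, its inverse being obtained in the same way from $b^{-1}$. We have $bfv_\mu=e^{\mu(x_0)}(Rf)v_\mu$.

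The vectors $v_\mu$, $fv_\mu$, $Dv_\mu$ have distinct degrees, so they are orthogonal. The same holds for their images under $b$. Moreover $\|fv_\mu\|^2=\sum_\gamma\|f_{-\gamma}\|^2\mu(\gamma^\sharp)$. Therefore
$$x(g_\varepsilon)-x_0=\frac{\varepsilon^2}2\sum_{\deg\gamma=d}\big(\|(Rf)_{-\gamma}\|^2-\|f_{-\gamma}\|^2\big)\gamma^\sharp+o(\varepsilon^2).$$
Applying $\lambda$ gives $d\,(\|Rf\|^2-\|f\|^2)\le0$. So $R$ does not increase norms if $d>0$, and $R^{-1}$ does not increase norms if $d<0$.

For $f\in\mathfrak g_{-\beta}\subset\mathfrak m$, the $\mathfrak g_{-\beta}$-component of $R^{\pm1}f$ is $e^{\mp\beta(x_0)}f$. Hence $d\,\beta(x_0)\ge0$. ∎

We now use the Bony–Brezis theorem [Bo, Br]: if a locally Lipschitz vector field $V$ satisfies $\lambda(V(x_0))\le0$ for every normal $\lambda$ at every point $x_0$ of a closed set, then forward trajectories of $V$ that start in the set stay in it.

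**Lemma 6.3.**

1. *If $x\in F$, $z\in\mathcal Z$ and $t\ge0$, then $x-t(x,z)z\in F$.*
2. *A path in $Y$ that starts in $F$, and along which $q$ does not increase, stays in $F$.*

*Proof.* By Lemma 6.2, every normal $\lambda$ at $x_0$ satisfies $\lambda(z)(x_0,z)\ge0$ for all $z\in\mathcal Z$.

(1) Apply Bony–Brezis to $V(x)=-(x,z)z$. Since $q(z)\le0$, the forward trajectory of $x$ is the whole stated ray.

(2) Let $x_0\in F\cap Y$. By (5), $(x_0,\cdot)$ changes sign across a hyperplane that meets $\operatorname{int}\mathcal Z$. So $\lambda$ vanishes on that hyperplane, and it is a nonnegative multiple of $(x_0,\cdot)=\frac12dq_{x_0}$.

Since $dq\neq0$ on $Y$, each point of $Y$ lies in a coordinate box in $Y$ whose first coordinate is $q$. Apply Bony–Brezis to $-\partial_1$ and to $\pm\partial_j$ for $j\ge2$, multiplied by nonnegative cutoff functions. It follows that if $F$ contains a point of the box, it contains every point of the box where $q$ is no larger. Cover the path by finitely many such boxes. ∎

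### 6.5. The lower bound

For $z\in Z^\circ$, put $E_z=E\cap z^\perp$. Let $N_z$ be the set of non-fixed $x\in E_z$ with $q(x)<q(h)$, and with $\omega(x,z)>0$ in the exceptional case. The non-fixed points of $E_z$ lie in $Y$ by (5). The fixed points of $E$ all lie in $E_z$, and they are exactly the critical points of $q|_{E_z}$.

**Claim.** $N_z\subset F$ for all $z\in Z^\circ$.

*Reduction to one $z$.* For $z,z'\in Z^\circ$, the orthogonal reflection along $z+z'$ restricts to a bijection
$$E_z\to E_{z'},\qquad x\mapsto x+\frac{(x,z')}{1-(z,z')}(z+z').$$
It preserves $q$, fixes the fixed points, and is the identity when $z'=z$. Moving $z'$ along a path in $Z^\circ$ therefore joins each non-fixed $x$ to its image by a path in $Y$ on which $q$ is constant. By Lemma 6.3(2), the bijection preserves membership in $F$. It maps $N_z$ onto $N_{z'}$, by (6) in the exceptional case.

So it suffices to treat one $z$. Take the element $z\in Z^\circ$ proportional to $z_0+s_1z_0$. Then $s_1$ preserves $E_z$ and $F$. The image $h'\in E_z$ of $h\in E_{z_0}$ is a non-fixed point of $F$ with $q(h')=q(h)$. In the exceptional case $\omega(h',z)>0$. Let $L$ be the set of non-fixed points of $E_z$ where $q=q(h)$.

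*Suppose $E$ has no fixed point.* A quadratic polynomial without critical points has the form $t+q_0(m)$ in suitable affine coordinates $(t,m)$. So $L$ is path connected, and each point of $N_z$ is reached from $L$ by decreasing $t$. Lemma 6.3(2) gives $N_z\subset F$.

*Suppose $E$ has a fixed point $o$.* Let $r$ be the number of negative squares of $q|_{\mathfrak a'}$. Choose affine coordinates $(a,b,m)$ on $E_z$, centred at $o$, such that
$$q=q(o)+|a|^2-|b|^2,\qquad a\in\mathbb R^l,\quad b\in\mathbb R^{r-1},$$
and such that $s_1$ only changes the sign of $a_1$. This is possible because $\alpha_1^\vee\perp z$; in particular $l\ge1$. Up to a Euclidean factor, $L$ is homeomorphic to

* $S^{l-1}$ if $q(h)>q(o)$,
* $S^{l-1}\times S^{r-2}$ if $q(h)=q(o)$,
* $S^{r-2}$ if $q(h)<q(o)$.

When $l=1$, the reflection $s_1$ exchanges the two points of $S^{l-1}$. So if $h$ is not exceptional, each path component of $L$ contains $h'$ or $s_1h'$. Then $L\subset F$ by Lemma 6.3(2).

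If $h$ is exceptional, then $b\in\mathbb R$, and we may assume $b>0$ at $h'$. The same argument gives $L\cap\{b>0\}\subset F$. By (6), $\omega(\cdot,z)$ is positive on the convex set $\{|a|\le b,\ b>0\}$. It is therefore negative on the reflection of this set in $o$. Hence $N_z\subset\{b>0\}$.

In either case, a point of $N_z$ with $a\ne0$ is reached from $L\cap F$ by shrinking $a$, so it lies in $F$. Such points are dense in $N_z$. This proves the claim.

*Conclusion.* Let $x\in N_z$. For small $\varepsilon$, the segments from $x$ to $x\pm\varepsilon z$ lie in $Y$, and $q$ decreases along them. So they lie in $F$. Lemma 6.3(1) then gives $x+\mathbb Rz\subset F$.

Now let $y\in\mathcal U$. Its defining inequalities are strict, so they hold for some $z\in Z^\circ$. The point $x=y+(y,z)z$ lies in $E_z$ and has $q(x)=q(y)+(y,z)^2<q(h)$. In the exceptional case $\omega(x,z)=\omega(y,z)>0$. The fixed points are nowhere dense in $E_z$, so $x\in\overline{N_z}$. Hence $y\in x+\mathbb Rz\subset F$.

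Thus the open set $\mathcal U$ lies in $\overline{\Omega(h)}$. Lemmas 4.1 and 4.2 give $\mathcal U\subset\Omega(h)$. Together with $Wh\subset\Omega(h)$ and §6.3, this proves the formula.

Finally, $F$ contains a line in each direction $z\in Z^\circ$, and these directions span $\mathfrak a'$. If the closed set $F$ were convex, it would equal $E$. But $q\le q(h)$ on $F$, while $q$ is unbounded above on $h+\mathbb R\alpha_1^\vee$. So $F$ is not convex. ∎
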